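\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\sym}{\operatorname{Sym}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Bidifferentials, Lagrangian supplements and the reciprocity law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a smooth projective curve $C$ over an algebraically closed field of characteristic zero, Looijenga identified the Lagrangian supplements of $H^0(C,\Omega_C)$ in $H^1_{dR}(C)$ with the symmetric bidifferentials on $C^2$ whose only pole is a double pole of biresidue one along the diagonal. We derive this from the classical reciprocity law for differentials of the second kind, by a dimension count and an interpolation formula. The proof needs no local theory, and the existence of such bidifferentials is part of its conclusion. As an application we compute, over $\CC$, the cohomology class of the $2$-form attached to any Lagrangian supplement.
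\end{abstract}

\maketitle

\section{Introduction}
This note gives a short proof of the main theorem of Looijenga's paper \cite{L}, based on residues in one variable and finite dimensional linear algebra.

The theorem concerns a smooth projective curve $C$ over an algebraically closed field of characteristic zero. Its de Rham cohomology $H=H^1_{dR}(C)$ is a symplectic vector space, in which $V=H^0(C,\Omega_C)$ is Lagrangian. Consider the symmetric bidifferentials $\eta$ on $C^2$ that are regular off the diagonal and have along it the form
\[
\eta=\frac{dz_1dz_2}{(z_1-z_2)^2}+\text{regular}.
\]
Inserting a tangent vector $v$ of $C$ in the second argument of $\eta$ leaves a rational differential $\eta_v$ on $C$, which we call a \emph{slice} of $\eta$. According to Theorem 2.6 of \cite{L} (our Theorem \ref{thm:main}), pairing with the slices defines a projection of $H$ onto $V$ with Lagrangian kernel. Every such projection comes from exactly one $\eta$, and this bijection is an isomorphism of $\sym^2V$-torsors.

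The proof in \cite{L} has two main inputs. One is a local analogue of the theorem for the infinite dimensional symplectic space $k((t))/k$, which is proved with residue operators on formal series in two variables and then transferred to $C$ at a base point. (A local statement of this kind is also Lemma 3.5.1 of Kontsevich-Soibelman \cite{KS}.) The other is the existence of at least one $\eta$, for which \cite{L} invokes a result of Biswas-Raina on the sheaf cohomology of $C^2$.

We need neither. The reciprocity law says that
\[
\la\omega|\eta_v\ra=\omega(v)\quad(\omega\in V),\qquad
\la\eta_u|\eta_v\ra=\eta(v,u)-\eta(u,v).
\]
So the slices span an isotropic subspace of $H$, and counting dimensions shows that it supplements $V$. Conversely, a Lagrangian supplement dictates what the slices must be, and the same law makes them symmetric. What remains is to see that they depend algebraically on $v$. This too follows from the symmetry: once the pole is cleared, they all lie in one finite dimensional space, and a symmetric function of two variables with that property is a finite sum of products.

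The ingredients have a long history. The reciprocity law goes back to Riemann and Weierstrass; algebraic accounts are in Chevalley \cite{Ch} and Takhtajan \cite{T}. Over $\CC$, the bidifferential normalized by vanishing $a$-periods is classical and is usually built from theta functions \cite{F}; Eynard \cite{E} has an algebraic formula for a bidifferential in terms of a plane model. Closest to our approach is Section 3 of Colombo-Frediani-Ghigi \cite{CFG}, where the bidifferential for the supplement $H^{0,1}(C)$ is assembled from its slices. There the symmetry is proved with harmonic potentials and Green's formula, and the holomorphic dependence separately, with Grauert's theorem and period integrals. The interpolation device which we use in place of the latter is familiar from the study of separately polynomial functions, cf.\ Palais \cite{P}. Our contribution is to observe that this device and the reciprocity law prove the whole theorem.

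The proof is complete at the end of Section \ref{sect:main}. Section \ref{sect:class} is an application to complex curves. We there recover the fact that $H^{0,1}(C)$ corresponds to the $2$-form of Biswas-Colombo-Frediani-Pirola \cite{BCFP}, and we find the class of the $2$-form attached to an arbitrary Lagrangian supplement.

\section{Slices and Lagrangian supplements}\label{sect:main}
Throughout, $C$ is a connected smooth projective curve of genus $g$ over an algebraically closed field $k$ of characteristic zero, and points are closed points. We abbreviate $V:=H^0(C,\Omega_C)$ and $H:=H^1_{dR}(C)$.

\subsection{Review of the reciprocity law}
A rational differential $\alpha$ on $C$ is \emph{of the second kind} if all its residues vanish, so that at every $p\in C$ it has a formal Laurent series $f_p$ as a primitive. We use the standard description of $H$ as the space of these differentials modulo the differentials of rational functions (see \cite{Ch} or \cite{T}). It has dimension $2g$, the intersection pairing
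\begin{equation}\label{eqn:pairing}
\textstyle \la\alpha|\beta\ra=\sum_{p\in C}\res_p(f_p\beta),\qquad df_p=\alpha,
\end{equation}
is alternating and nondegenerate on it, and $V$ embeds in it as a Lagrangian subspace. A \emph{Lagrangian projection} onto $V$ is a linear map $H\to V$ which is the identity on $V$ and has Lagrangian kernel. Giving one amounts to giving a Lagrangian supplement of $V$.

Let $v\in T_qC$ and let $z$ be a local parameter at $q$. We say that a rational differential $\theta$ is \emph{elementary for $v$} if it is regular away from $q$ and has polar part $dz(v)\,z^{-2}dz$ at $q$. The last condition does not depend on $z$, for it means that
\begin{equation}\label{eqn:elementary}
\res_q(f\theta)=df(v)\quad\text{for every formal power series $f$ at $q$.}
\end{equation}
Such a $\theta$ exists. Indeed, $h^0(\Omega_C(2q))=g+1$ by Riemann-Roch, and a section of $\Omega_C(2q)$ not in $V$ has zero residue by the residue theorem, so that a multiple of it will do. The elementary differentials for $v$ are thus of the second kind and form a coset of $V$.

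\begin{lemma}[Reciprocity law]\label{lemma:rec}
Let $\theta$ be elementary for $v\in T_qC$. Then
\begin{enumerate}
\item[(i)] $\la\omega|\theta\ra=\omega(v)$ for every $\omega\in V$;
\item[(ii)] $\la\theta'|\theta\ra=\theta'(v)-\theta(u)$ if $\theta'$ is elementary for $u\in T_pC$ and $p\neq q$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eqn:elementary}, the point $q$ contributes $\omega(v)$ resp.\ $\theta'(v)$ to the sum \eqref{eqn:pairing}. The only other contribution is that of $p$ in case (ii). In a local parameter $z$ at $p$, a primitive of $\theta'$ has polar part $-dz(u)/z$, and so this contribution is $-\theta(u)$.
\end{proof}

\subsection{The supplement defined by a bidifferential}
Let $\pi_1,\pi_2\colon C^2\to C$ be the projections, $\Delta\subset C^2$ the diagonal and $\Omega_C^{(2)}:=\pi_1^*\Omega_C\otimes\pi_2^*\Omega_C$ the sheaf of bidifferentials. A global section $\eta$ of $\Omega_C^{(2)}(2\Delta)$ takes a value $\eta(u,v)\in k$ on any two tangent vectors with distinct base points, and it is \emph{symmetric} if always $\eta(u,v)=\eta(v,u)$. If $z$ is a local parameter at $q$ and $z_i:=\pi_i^*z$, then near $(q,q)$ we have $\eta=F\,(z_1-z_2)^{-2}dz_1dz_2$ with $F$ regular. The restriction $F|_\Delta$ is the \emph{biresidue} of $\eta$.

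We denote by $\Bcal$ the set of symmetric sections with biresidue $1$, without assuming that it is nonempty. For $\eta\in\Bcal$, the function $(F-1)/(z_1-z_2)$ is regular and antisymmetric, hence vanishes on $\Delta$. So near $(q,q)$,
\begin{equation}\label{eqn:polar}
\eta=\frac{dz_1dz_2}{(z_1-z_2)^2}+\text{regular}.
\end{equation}
In particular, the slice $\eta_v:=\eta(\,\cdot\,,v)$ is elementary for $v$.

\begin{proposition}\label{prop:span}
For $\eta\in\Bcal$, the classes of the slices $\eta_v$ span a Lagrangian supplement $L_\eta$ of $V$ in $H$. The projection $\Pi_\eta\colon H\to V$ with kernel $L_\eta$ is given by
\begin{equation}\label{eqn:proj}
\Pi_\eta(\alpha)(v)=\la\alpha|\eta_v\ra .
\end{equation}
\end{proposition}
\begin{proof}
If $u$ and $v$ have distinct base points, then $\la\eta_u|\eta_v\ra=\eta(v,u)-\eta(u,v)=0$ by Lemma \ref{lemma:rec}(ii); otherwise $\eta_u$ and $\eta_v$ are proportional. So $L_\eta\subset L_\eta^\perp$. Lemma \ref{lemma:rec}(i) gives $V\cap L_\eta^\perp=0$, whence $\dim L_\eta^\perp\le g$ and $\dim L_\eta\ge g$. It follows that $L_\eta=L_\eta^\perp$ and $H=V\oplus L_\eta$. Formula \eqref{eqn:proj} holds for $\alpha\in V$ by Lemma \ref{lemma:rec}(i), and for $\alpha\in L_\eta$ because both sides are zero.
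\end{proof}

Formula \eqref{eqn:proj} is the definition of the map denoted $\Pi_\eta^{dR}$ in \cite[\S 2.4]{L}. Note that the regularity of its right hand side as a differential on $C$ required no separate verification.

\subsection{The bidifferential defined by a supplement}
We now go in the opposite direction.

\begin{proposition}\label{prop:inverse}
Every Lagrangian supplement $L$ of $V$ in $H$ equals $L_\eta$ for exactly one $\eta\in\Bcal$.
\end{proposition}
\begin{proof}
Since $H=V\oplus L$, every tangent vector $v$ has exactly one elementary differential $\theta_v$ with class in $L$. By uniqueness, $v\mapsto\theta_v$ is linear on each tangent space. For $\eta\in\Bcal$ the spaces $L_\eta$ and $L$ have the same dimension, so they are equal if and only if $\eta_v=\theta_v$ for all $v$. The only candidate is therefore
\[
\eta(u,v):=\theta_v(u).
\]
It is symmetric by Lemma \ref{lemma:rec}(ii), because $L$ is isotropic. But so far $\eta$ is only defined point by point on $C^2\ssm\Delta$. We must show that near any $(p_0,q_0)\in C^2$ it is an algebraic section of $\Omega_C^{(2)}(2\Delta)$, with biresidue $1$.

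Choose a rational function $x$ on $C$ which is regular with nonzero differential at $p_0$ and $q_0$, and which separates these points if they are distinct (apply the Chinese remainder theorem on an affine open subset containing both). Let $D$ be its polar divisor and $U$ the open subset where $x$ is regular and $dx\neq0$. For $q\in U$, let $\p_q\in T_qC$ be the vector with $dx(\p_q)=1$. As $x-x(q)$ is a local parameter at $q$, its square cancels the pole of $\theta_{\p_q}$. So we can define a function $F\colon U\times U\to k$ by
\[
F(\,\cdot\,,q)\,dx:=(x-x(q))^2\,\theta_{\p_q}\in H^0(C,\Omega_C(2D)).
\]
It satisfies
\begin{equation}\label{eqn:F}
F(q,q)=1,\qquad F(p,q)=(x(p)-x(q))^2\,\eta(\p_p,\p_q)\quad(p\neq q),
\end{equation}
and hence is symmetric.

Since $D$ does not depend on $q$, the $F(\,\cdot\,,q)$ span a finite dimensional space $W$ of regular functions on $U$. The evaluations at the points of $U$ span the dual of $W$. Choose $p_1,\dots,p_n\in U$ whose evaluations form a basis, and let $w_1,\dots,w_n\in W$ be the dual basis. Expanding $F(\,\cdot\,,q)$ in this basis and using the symmetry, we get
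\[
F(p,q)=\sum_{i=1}^n w_i(p)F(p_i,q)=\sum_{i=1}^n w_i(p)F(q,p_i).
\]
Both $w_i$ and $F(\,\cdot\,,p_i)$ lie in $W$, and so $F$ is regular on $U\times U$.

By \eqref{eqn:F} we have $\eta=F\,(x_1-x_2)^{-2}dx_1dx_2$ on the part of $U\times U$ where $x_1\neq x_2$. If $p_0\neq q_0$, that part is a neighborhood of $(p_0,q_0)$, so $\eta$ is regular there. If $p_0=q_0$, then $x_1-x_2$ is a local equation for $\Delta$ at $(p_0,p_0)$, so $\eta$ has there a double pole along $\Delta$ with biresidue $F|_\Delta=1$.
\end{proof}

\subsection{The isomorphism of torsors}
We regard $\sym^2V$ as the space of symmetric tensors in $V\otimes V=H^0(C^2,\Omega_C^{(2)})$; it acts on $\Bcal$ by addition. A symmetric tensor $s=\sum_i a_i\otimes b_i$ also defines a map
\[
\textstyle N_s\colon H\to V,\qquad \alpha\mapsto\sum_i\la\alpha|a_i\ra\, b_i,
\]
which is zero on $V$. We let $s$ act on the projections of $H$ onto $V$ by $\Pi\mapsto\Pi+N_s$. This replaces the kernel $L$ of $\Pi$ by $(1-N_s)L$, and so it is the action used in \cite{L}.

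\begin{theorem}[Looijenga]\label{thm:main}
For every symmetric $\eta\in H^0(C^2,\Omega_C^{(2)}(2\Delta))$ with biresidue $1$, formula \eqref{eqn:proj} defines a Lagrangian projection $\Pi_\eta$ of $H^1_{dR}(C)$ onto $H^0(C,\Omega_C)$. The map $\eta\mapsto\Pi_\eta$ is an isomorphism of $\sym^2H^0(C,\Omega_C)$-torsors from the set $\Bcal$ of these bidifferentials onto the set of Lagrangian projections onto $H^0(C,\Omega_C)$, or equivalently, onto the set of Lagrangian supplements of $H^0(C,\Omega_C)$ in $H^1_{dR}(C)$.
\end{theorem}
\begin{proof}
The first assertion is Proposition \ref{prop:span}, and the map is bijective by Proposition \ref{prop:inverse}. In particular $\Bcal$ is nonempty, for a Lagrangian subspace always has a Lagrangian supplement. By \eqref{eqn:polar}, two elements of $\Bcal$ differ by a regular symmetric bidifferential, so $\Bcal$ is a $\sym^2V$-torsor. Finally, $(\eta+s)_v=\eta_v+\sum_i b_i(v)a_i$, so that \eqref{eqn:proj} gives $\Pi_{\eta+s}=\Pi_\eta+N_s$. Hence the action preserves the set of Lagrangian projections and our bijection is equivariant.
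\end{proof}

\section{The class of the associated 2-form}\label{sect:class}
From now on $k=\CC$. We identify $H$ with $H^1(C;\CC)$, so that $\int_C\alpha\cup\beta=2\pi\sqrt{-1}\la\alpha|\beta\ra$, and we omit Tate twists. Writing $dz_1\wedge dz_2$ for $dz_1dz_2$ turns $\eta\in\Bcal$ into a holomorphic $2$-form $\zeta$ on $C^2\ssm\Delta$. It satisfies $\sigma^*\zeta=-\zeta$, where $\sigma$ exchanges the factors.

The subspace $H^{0,1}(C)$ is a Lagrangian supplement of $V$. The $2$-form of \cite{CFG} and \cite{BCFP} is by construction the one whose slices are the elementary differentials with class in $H^{0,1}(C)$. By Proposition \ref{prop:span} it therefore corresponds to that supplement. In \cite{L} this form is described by its Hodge type instead, following Theorem 5.4 of \cite{BCFP}. The next theorem recovers that description as well.

By the K\"unneth formula and Poincar\'e duality, a class $c\in H^2(C^2;\CC)$ is determined by the endomorphism $T_c\colon\alpha\mapsto\pi_{2*}(\pi_1^*\alpha\cup c)$ of $H^\bullet(C;\CC)$. It has type $(1,1)$ precisely when $T_c$ preserves both $V$ and $H^{0,1}(C)$.

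\begin{theorem}\label{thm:class}
For every $\eta\in\Bcal$, the class of $\zeta$ on $C^2\ssm\Delta$ extends to a unique $\sigma$-anti-invariant class $[\zeta]\in H^2(C^2;\CC)$. The endomorphism $T_{[\zeta]}$ is multiplication by $\pi\sqrt{-1}$ on $V\oplus H^2(C;\CC)$ and by $-\pi\sqrt{-1}$ on $H^0(C;\CC)\oplus L_\eta$. In particular, $[\zeta]$ has type $(1,1)$ if and only if $L_\eta=H^{0,1}(C)$.
\end{theorem}
\begin{proof}
A change of coordinate alters $dz_2/(z_2-z_1)$ by a holomorphic section of $\pi_2^*\Omega_C$. A partition of unity therefore yields a $C^\infty$ section $\gamma$ of $\pi_2^*\Omega_C$ over $C^2\ssm\Delta$ such that locally $\gamma-dz_2/(z_2-z_1)$ extends smoothly across $\Delta$. By \eqref{eqn:polar}, $\xi:=\zeta-d\gamma$ extends to a smooth closed form on $C^2$.

Over a chart $z$ of the second factor, write $\gamma=h\,dz_2$. Then $\xi=\beta\wedge dz_2$, where $\beta$ restricts on $C\times\{q\}$ to $\eta_v-dh(\,\cdot\,,q)$, with $v=\p/\p z|_q$. This restriction is a smooth representative of the class of $\eta_v$. So $T_{[\xi]}$ is zero in degree $0$ and, by \eqref{eqn:proj}, equal to $2\pi\sqrt{-1}\,\Pi_\eta$ in degree $1$. In degree $2$ it is multiplication by
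\[
\int_{\{p\}\times C}\xi=-\int_{\{p\}\times(C\ssm\{p\})}d\gamma
=\lim_{\varepsilon\to0}\oint_{|z_2|=\varepsilon}\frac{dz_2}{z_2}=2\pi\sqrt{-1},
\]
where $z$ is centered at $p$ and we used Stokes' theorem.

By the Gysin sequence, the kernel of $H^2(C^2;\CC)\to H^2(C^2\ssm\Delta;\CC)$ is spanned by the Poincar\'e dual $[\Delta]$ of the diagonal. As $[\Delta]$ is $\sigma$-invariant, this proves uniqueness. It also shows that $[\xi]+\sigma^*[\xi]$ is a multiple of $[\Delta]$, and integration over $\{p\}\times C$ shows the factor to be $2\pi\sqrt{-1}$. So $[\zeta]:=[\xi]-\pi\sqrt{-1}[\Delta]$ is the anti-invariant extension. Since $T_{[\Delta]}$ is the identity, $T_{[\zeta]}$ is as stated. It preserves $V$, and it preserves $H^{0,1}(C)$ if and only if $\Pi_\eta$ vanishes on that subspace.
\end{proof}

\begin{remark}
For $L_\eta=H^{0,1}(C)$ this agrees with Theorem 3.1 of \cite{L} in degrees $0$ and $2$, but in degree $1$ the eigenvalues are given there as $\pm2\pi\sqrt{-1}$. An elliptic curve confirms our value. In that case $\zeta=(\wp(t)+c)\,dt\wedge dz_2$ with $t=z_1-z_2$, and $(\wp(t)+c)\,dt$ is cohomologous to $\lambda\,d\bar t$, where $\lambda\int_C dz\wedge d\bar z=2\pi\sqrt{-1}$ by Lemma \ref{lemma:rec}(i). So $[\zeta]$ is the anti-invariant part of the class of $\lambda\,d\bar t\wedge dz_2$. Its component in $H\otimes H$ is $\tfrac12\lambda(d\bar z_1\wedge dz_2+dz_1\wedge d\bar z_2)$, which takes $dz$ to $\pi\sqrt{-1}\,dz$.
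\end{remark}

\begin{thebibliography}{9}

\bibitem{BCFP} I.~Biswas, E.~Colombo, P.~Frediani, G.~P.~Pirola,
\emph{A Hodge theoretic projective structure on compact Riemann surfaces},
J.\ Math.\ Pures Appl.\ 149 (2021), 1--27; arXiv:1912.08595.

\bibitem{Ch} C.~Chevalley,
\emph{Introduction to the theory of algebraic functions of one variable},
Mathematical Surveys 6, Amer.\ Math.\ Soc., 1951.

\bibitem{CFG} E.~Colombo, P.~Frediani, A.~Ghigi,
\emph{On totally geodesic submanifolds in the Jacobian locus},
Internat.\ J.\ Math.\ 26 (2015), 1550005; arXiv:1309.1022.

\bibitem{E} B.~Eynard,
\emph{Combinatorial expression of the fundamental second kind differential on an algebraic curve},
Ann.\ Inst.\ H.\ Poincar\'e D 9 (2022), 219--238.

\bibitem{F} J.~D.~Fay,
\emph{Theta functions on Riemann surfaces},
Lecture Notes in Math.\ 352, Springer, 1973.

\bibitem{KS} M.~Kontsevich, Y.~Soibelman,
\emph{Airy structures and symplectic geometry of topological recursion},
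arXiv:1701.09137.

\bibitem{L} E.~Looijenga,
\emph{Bidifferentials, Lagrangian projections and the Virasoro extension},
arXiv:2510.08208.

\bibitem{P} R.~S.~Palais,
\emph{Some analogues of Hartogs' theorem in an algebraic setting},
Amer.\ J.\ Math.\ 100 (1978), 387--405.

\bibitem{T} L.~A.~Takhtajan,
\emph{Quantum field theories on algebraic curves. I. Additive bosons},
arXiv:0812.0169.

\end{thebibliography}
\end{document}
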